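\documentclass[final,3p,times]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{frontmatter}
\title{Leaves of every dimension in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A leaf of a $1$-Lipschitz map $u\colon\R^n\to\R^m$ is a maximal set on which $u$ preserves distances. Klartag conjectured that the curvature-dimension condition passes from a measure to its conditional measures on the leaves, and Ciosmak proved this for leaves of dimension $m$. We settle the conjecture for leaves of each dimension $k\geq 1$. It holds if $k=m$ or $k\geq n-1$, and it fails in all other cases, already for maps from $\R^3$ to $\R^2$.

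We also find what holds in its place, with no further assumption on $u$. On almost every leaf of dimension $k$, the conditional measure of the Lebesgue measure has a positive polynomial density of degree at most $n-k$. The measure contraction property is inherited without loss, and log-concavity is inherited up to a factor $2^{m-k}$. We determine the optimal constant in the Brunn--Minkowski-type inequality that the densities satisfy along segments.
\end{abstract}
\end{frontmatter}

\section{Introduction}

This article describes how the Lebesgue measure is distributed along the sets on which a vector-valued Lipschitz map is isometric. The question has two sources, which we recall first.

\subsection{Optimal transport}

Sudakov \cite{Sudakov} proposed to solve the Monge problem by cutting the space into convex pieces on which a Kantorovich potential is affine, and treating each piece separately. For this one needs the conditional measures on the pieces to be absolutely continuous. Convexity alone does not guarantee it. Larman \cite{Larman} found disjoint segments in $\R^3$ whose endpoints fill a set of positive measure, and Ambrosio, Kirchheim and Pratelli \cite{AKP} found disjoint segments with atomic conditional measures.

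For the transport rays of a real-valued $1$-Lipschitz function these pathologies do not occur; see Ambrosio \cite{Ambrosio} and Caffarelli, Feldman and McCann \cite{CFM}. The reason is that the direction of the rays is Lipschitz on countably many pieces. Where no such regularity is available, one may approximate the partition by cones with finitely many vertices. In this way Caravenna \cite{Caravenna} handled strictly convex norms, and Caravenna and Daneri \cite{CD} handled the faces of a convex function.

\subsection{Localisation technique}

Localisation reduces an inequality with one linear constraint to a family of one-dimensional inequalities. It goes back to Payne and Weinberger \cite{PW}, Gromov and V.~Milman \cite{GM}, and Lov\'asz and Simonovits \cite{LS}. Klartag \cite{Klartag} extended it to weighted Riemannian manifolds by showing that the conditional measures on transport rays inherit the curvature-dimension condition $CD(\kappa,N)$; see Definition \ref{def:cd}. Cavalletti and Mondino \cite{CM} carried this over to metric measure spaces.

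For several constraints, Klartag \cite[Chapter 6]{Klartag} suggested using a $1$-Lipschitz map $u\colon\R^n\to\R^m$ and its \emph{leaves}, the maximal sets on which $u$ is an isometry. He conjectured that if a measure satisfies $CD(\kappa,N)$, then its conditional measures on the leaves have smooth positive densities and satisfy $CD(\kappa,N)$ too. A companion conjecture, on mass balance, was disproved by Ciosmak \cite{CiosmakVector}. On the present one, the best result that we know of is the following.

\begin{theorem}[Ciosmak {\cite[Theorem 6.2]{Ciosmak}}]\label{thm:old}
Let $m\leq n$ and let $u\colon\R^n\to\R^m$ be $1$-Lipschitz. Let $\mu$ be a measure on $\R^n$ that satisfies $CD(\kappa,N)$, with $\kappa\in\R$ and $N\in(-\infty,1)\cup[n,\infty]$. Then on almost every leaf of dimension $m$ the conditional measure of $\mu$ is concentrated on the relative interior and satisfies $CD(\kappa,N)$.
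\end{theorem}

Its proof uses the fact that a leaf of dimension $m$ determines the whole derivative of $u$, which is then Lipschitz on suitable clusters of leaves. This tool is lost for leaves of smaller dimension. To our knowledge, even the absolute continuity of their conditional measures was open.

We treat all leaves. Theorem \ref{thm:dis} shows that on almost every leaf $\cS$ of dimension $k$ the conditional measure of the Lebesgue measure has a density $h_{\cS}$ which is a polynomial of degree at most $n-k$, positive on the relative interior. So the regularity part of the conjecture is true.

The curvature part is decided by Corollary \ref{cor:cd} and Theorem \ref{thm:sharp}. For $1\leq k\leq\min\{m,n\}$,
\begin{equation*}
\text{leaves of dimension $k$ always inherit $CD(\kappa,N)$}\quad\Longleftrightarrow\quad k=m\ \text{ or }\ k\geq n-1.
\end{equation*}
Hence the full conjecture is true exactly when $m=1$ or $n\leq 2$.

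The smallest counterexample can be checked by hand. For $\abs{s}<1/8$ and small $a\in\R^2$ put $\eta=-\frac14\big(2a_1a_2+s(a_1^2-15a_2^2)\big)$ and
\begin{equation*}
F(s,a)=(s+\eta,\ a_1-sa_2,\ a_2+sa_1),\qquad u(F(s,a))=\big(s-\eta,\ \tfrac12a_1-4sa_2\big).
\end{equation*}
With $b=a-a'$ one has
\begin{equation*}
\abs{F(s,a)-F(t,a')}^2-\abs{u(F(s,a))-u(F(t,a'))}^2=(\tfrac34+st)b_1^2+2(s+t)b_1b_2+(1-15st)b_2^2,
\end{equation*}
which is positive unless $b=0$. So $u$ extends to a $1$-Lipschitz map from $\R^3$ to $\R^2$, and the segments $F(\cdot,a)$ lie in distinct one-dimensional leaves. As $a\to0$, the Jacobian of $F$ tends to $1+s^2$, which is not log-concave.

\subsection{Measure contraction and quasi curvature-dimension conditions}

Two weaker conditions are known to survive in other settings where the curvature-dimension condition fails. One is the measure contraction property $MCP(\kappa,N)$ of Ohta \cite{Ohta} and Sturm \cite{Sturm}. The other is the quasi curvature-dimension condition of E.~Milman \cite{Milman}, which allows a constant factor in the interpolation inequality. Both describe the leaves as well.

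Put $d=n-k$ and $r=m-k$, and suppose that $d\geq1$. Let $j=\min\{r,2\lfloor d/2\rfloor\}$ and
\begin{equation}\label{eq:Q}
Q(d,r)=\begin{cases}2^{j/2}&\text{if $j$ is even},\\ (4-2\sqrt2)\,2^{(j-1)/2}&\text{if $j$ is odd}.\end{cases}
\end{equation}
Theorem \ref{thm:curv} states that for $x_0,x_1$ in the relative interior of $\cS$ and $x_t=(1-t)x_0+tx_1$,
\begin{equation*}
h_{\cS}(x_t)\geq(1-t)^dh_{\cS}(x_0),\qquad
h_{\cS}(x_t)\geq\frac1{Q(d,r)}\Big((1-t)h_{\cS}(x_0)^{1/d}+th_{\cS}(x_1)^{1/d}\Big)^d.
\end{equation*}
The first inequality implies that every leaf inherits $MCP(\kappa,N)$. In the second, the constant is optimal for all $n,m,k$, by Theorem \ref{thm:sharp}. Since $Q(d,0)=1$, it contains Theorem \ref{thm:old}.

We also show that on the whole leaf $h_{\cS}$ is within a factor $2^{m-k}$ of a function whose $d$-th root is concave. Thus the conditional measures of a log-concave measure are log-concave up to a factor that does not depend on $n$. The best factor in this last comparison lies between $Q(d,r)$ and $2^r$; we do not determine it.

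\subsection{Outline of the article}

We regard the graph of $u$ as a monotone set for an indefinite quadratic form. This point of view is familiar from the theory of monotone operators; see Minty \cite{Minty}, and Kramkov and S\^irbu \cite{KS} for its use in optimal transport.

In Section \ref{sec:partition} we attach to $u$ a family of norms which is slowly varying in the sense of H\"ormander \cite[Section 1.4]{Hormander}. Their unit balls are modelled on the Macbeath regions \cite{Macbeath} of a convex body.

In Section \ref{sec:change} we average the directions of the leaves over these balls. This gives changes of variables with bounded polynomial Jacobians, and replaces the missing Lipschitz estimate.

In Section \ref{sec:boundary} we show that the boundaries of the leaves are negligible, by adapting the cone approximation of \cite{Caravenna,CD}. Section \ref{sec:dis} contains the disintegration theorem.

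In Section \ref{sec:curv} we prove the inequalities for $h_{\cS}$. We follow McCann's Jacobian method \cite{McCann}, in the multi-marginal setting of Gangbo and \'Swi\k{e}ch \cite{GS} and of Agueh and Carlier \cite{AC}, but with an indefinite cost.

Section \ref{sec:examples} contains the counterexamples and the proof of optimality.

\section{Partition and its geometry}\label{sec:partition}

Throughout, $u\colon\R^n\to\R^m$ is $1$-Lipschitz; we do not assume that $m\leq n$. We write $\abs{\cdot}$ for the Euclidean norm, $\norm{\cdot}$ for the operator norm, $\lambda$ for the Lebesgue measure in any dimension and $\mathcal{H}_k$ for the Hausdorff measure. For a convex set $\cS$, the symbols $\intr\cS$ and $\partial\cS$ denote its relative interior and relative boundary. We take the following facts from \cite[Corollary 2.5, Lemma 2.11, Corollary 2.15]{Ciosmak}.

\begin{lemma}\label{lem:leaves}
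Every leaf is closed and convex, and $u$ is affine on it. The relative interior of a leaf meets no other leaf. Almost every point of $\R^n$ lies in exactly one leaf.
\end{lemma}

On a product of two Euclidean spaces we use the forms
\begin{equation*}
[(x,w),(x',w')]=\langle x,x'\rangle-\langle w,w'\rangle,\qquad q(X)=[X,X].
\end{equation*}
For $x,y\in\R^n$ let
\begin{equation*}
\Delta(x,y)=\abs{x-y}^2-\abs{u(x)-u(y)}^2\geq0,\qquad \cS(x)=\{y\in\R^n\mid\Delta(x,y)=0\}.
\end{equation*}
By Zorn's lemma, every set on which $u$ is isometric lies in a leaf. So $\cS(x)$ is the union of the leaves through $x$. In particular $\cS(x)=\cS$ whenever $\cS$ is a leaf and $x\in\intr\cS$.

Let $CL(\R^n)$ be the space of non-empty closed subsets of $\R^n$, with the topology generated by the functions $A\mapsto\mathrm{dist}(z,A)$, $z\in\R^n$. This is the Wijsman topology, and it is Polish \cite{Beer}. Each function $x\mapsto\mathrm{dist}(z,\cS(x))$ is lower semicontinuous, so $x\mapsto\cS(x)$ is a Borel map into $CL(\R^n)$.

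Fix a closed Euclidean ball $\mathbb{B}\subset\R^n$ and $\tau>0$. Let $\cP_x$ be the set of finitely supported probability measures on $\mathbb{B}$ with barycentre $x$. For $\theta\in\cP_x$ put
\begin{equation}\label{eq:V}
V(\theta)=\frac12\iint\Delta(y,y')\,d\theta(y)\,d\theta(y')=\int\Delta(x,y)\,d\theta(y)+\Big\lvert u(x)-\int u\,d\theta\Big\rvert^2.
\end{equation}
Both expressions equal the variance of the identity minus the variance of $u$. The second one shows that $V$ is convex on $\cP_x$.

\begin{definition}
For $x\in\intr\mathbb{B}$ let $E(x)$ be the set of $v\in\R^n$ for which there exist $\theta_+\in\cP_{x+v}$ and $\theta_-\in\cP_{x-v}$ with $V\big(\frac12(\theta_++\theta_-)\big)\leq\tau$.
\end{definition}

The set $E(x)$ is bounded and symmetric, and it is convex because $V$ is. Taking Dirac measures, we see that it contains every $v$ with $x\pm v\in\mathbb{B}$ and $\abs{v}^2\leq\tau$. Hence its Minkowski functional is a norm, which we denote by $\norm{\cdot}_x$.

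\begin{lemma}\label{lem:norms}
Let $x\in\intr\mathbb{B}$.
\begin{enumerate}[i)]
\item If $\norm{y-x}_x<1/16$, then $y\in\intr\mathbb{B}$ and $\frac18\norm{\cdot}_x\leq\norm{\cdot}_y\leq8\norm{\cdot}_x$.
\item If $x+v$ and $x-v$ lie in $\mathbb{B}$ and in a common leaf, then $\norm{v}_x\leq1$.
\item If $\norm{v}_x<1$, then there is $\theta\in\cP_{x+v}$ with $\int\Delta(x,y)\,d\theta(y)\leq2\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
For ii) take $\theta_\pm=\delta_{x\pm v}$. For iii) take $\theta=\theta_+$ and use (\ref{eq:V}).

To prove i), let $v,v'\in E(x)$, with corresponding measures $\theta_\pm$ and $\theta'_\pm$. Let $y=x+v/2$, which lies in $\intr\mathbb{B}$. The measure $\sigma=\frac14(\theta_++\theta_-+\theta'_++\theta'_-)$ belongs to $\cP_x$, and $V(\sigma)\leq\tau$ by convexity. Put
\begin{equation*}
\tilde\theta_\pm=\tfrac12(\theta_++\theta'_\pm)\in\cP_{y\pm v'/2},\qquad\tilde\theta=\tfrac12(\tilde\theta_++\tilde\theta_-)\in\cP_y.
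\end{equation*}
Then $\tilde\theta\leq2\sigma$. As $\Delta\geq0$, the first expression in (\ref{eq:V}) gives $V(\tilde\theta)\leq4\tau$. By convexity on $\cP_y$ we get $V(\frac14\tilde\theta+\frac34\delta_y)\leq\tau$. So the measures $\frac14\tilde\theta_\pm+\frac34\delta_y$ show that $v'/8\in E(y)$.

We have proved that $\norm{y-x}_x<1/2$ implies $\norm{\cdot}_y\leq8\norm{\cdot}_x$. If $\norm{y-x}_x<1/16$, then $\norm{x-y}_y<1/2$, and we may exchange $x$ and $y$.
\end{proof}

\section{Lipschitz change of variables}\label{sec:change}

In this section $1\leq k\leq n-1$ and $d=n-k$. A \emph{chart} consists of a splitting $\R^n=\R^k\times\R^d$ into coordinate subspaces, a centre in $\mathbb{Q}^k$ and a rational radius $R>0$. There are countably many charts. When working in one of them we translate its centre to the origin.

\begin{definition}
For $\omega=(a,B)\in\R^d\times\R^{d\times k}$ let $x_\omega(s)=(s,a+Bs)$, $s\in\R^k$. The \emph{cluster} $\Sigma$ of the chart is the set of $\omega$ such that the disc $\{x_\omega(s)\mid\abs{s}\leq R\}$ lies in a leaf of dimension $k$. We denote this leaf by $\cS_\omega$.
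\end{definition}

If $\omega\in\Sigma$ and $\abs{s}<R$, then $x_\omega(s)\in\intr\cS_\omega$. Distinct elements of $\Sigma$ give distinct leaves, so $\omega\mapsto a+Bs$ is injective on $\Sigma$ for such $s$.

The set $\Sigma$ is Borel. Indeed, the $\omega$ for which $u$ is isometric on the disc form a closed set. To obtain $\Sigma$ we remove from it the $\sigma$-compact set of those $\omega$ for which $\Delta(x_\omega(0),y)=0$ for some $y\notin x_\omega(\R^k)$.

The map $\omega\mapsto\cS_\omega=\cS(x_\omega(0))$ is Borel and injective. By the Lusin--Souslin theorem \cite[Theorem 15.1]{Kechris} it is a Borel isomorphism onto a Borel subset of $CL(\R^n)$, with which we shall identify $\Sigma$.

\begin{proposition}\label{pro:volume}
There is $c=c(d)\in(0,1)$ with the following property. Let $\cK\subset\Sigma$ be compact and let $K_s=\{a+Bs\mid(a,B)\in\cK\}$. Then on the ball $\abs{s}\leq cR$ the function $s\mapsto\lambda(K_s)$ is a polynomial of degree at most $d$, and
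\begin{equation*}
2^{-d}\lambda(K_0)\leq\lambda(K_s)\leq2^d\lambda(K_0).
\end{equation*}
\end{proposition}
\begin{proof}
Write $K=K_0$, and regard $B$ as a continuous function of $a\in K$. We identify $\R^d$ with $\{0\}\times\R^d$. Choose a ball $\mathbb{B}$ whose interior contains all the discs of $\cK$, and consider the norms of Section \ref{sec:partition} for a given $\tau>0$. Put $U(a,t)=\{z\in\R^d\mid\norm{z-a}_a<t\}$. By Lemma \ref{lem:norms} ii),
\begin{equation}\label{eq:tangent}
\norm{(s,B(a)s)}_a\leq\abs{s}/R\quad\text{for }a\in K,\ s\in\R^k.
\end{equation}
By two applications of Lemma \ref{lem:norms} i), for $a,a'\in K$, $y\in\R^n$ and $t\leq1/16$,
\begin{equation}\label{eq:engulf}
\norm{y-a}_a<t\ \text{ and }\ \norm{y-a'}_{a'}<t\quad\Longrightarrow\quad\norm{a'-a}_a<65t.
\end{equation}

\emph{Step 1. The balls shrink.} We claim that
\begin{equation*}
\epsilon(\tau)=\sup\{\abs{z}\mid a\in K,\ z\in\R^d,\ \norm{z}_a<1\}
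\end{equation*}
tends to zero with $\tau$. Consider the affine map $\ell_a(s,z)=z-a-B(a)s$. The function $(a,y)\mapsto\ell_a(y)$ is continuous on $K\times\mathbb{B}$ and vanishes wherever $\Delta(a,y)=0$. By compactness, for each $\eta>0$ there is $C$ such that $\abs{\ell_a(y)}\leq\eta+C\Delta(a,y)$ on $K\times\mathbb{B}$. If $\norm{z}_a<1$, we integrate this against the measure of Lemma \ref{lem:norms} iii) and get $\abs{z}=\abs{\ell_a(a+z)}\leq\eta+2C\tau$. The claim follows.

\emph{Step 2. Averaging.} Let $\delta=10^{-6}$. Choose a maximal family of points $a_i\in K$ such that the sets $U(a_i,\delta)$ are pairwise disjoint. It is finite, since these sets lie in $\mathbb{B}$ and contain Euclidean balls of a fixed radius. Put
\begin{equation*}
\chi_i(z)=\max\Big\{0,\,1-\frac{\norm{z-a_i}_{a_i}}{200\delta}\Big\},\qquad\Omega=\bigcup_{a\in K}U(a,\delta).
\end{equation*}
Fix $a\in K$. By maximality and (\ref{eq:engulf}), there is $i$ with $\norm{a-a_i}_{a_i}<65\delta$. For this $i$ we have $\norm{z-a_i}_{a_i}<73\delta$ on $U(a,\delta)$. Hence $\sum_i\chi_i\geq1/2$ on $\Omega$.

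Let $I(a)$ be the set of $i$ such that $\chi_i$ does not vanish identically on $U(a,\delta)$. For $i\in I(a)$, (\ref{eq:engulf}) gives $\norm{a_i-a}_a<13000\delta<1/16$. So the norms at $a_i$ and at $a$ agree up to a factor $8$. This has three consequences.
\begin{itemize}
\item The disjoint sets $U(a_i,\delta)$ contain $\norm{\cdot}_a$-balls of radius $\delta/8$ centred in $U(a,1/16)$. Comparing volumes, we see that $\#I(a)$ is bounded in terms of $d$.
\item Each $\chi_i$, $i\in I(a)$, is Lipschitz for $\norm{\cdot}_a$ with an absolute constant.
\item By (\ref{eq:tangent}), $\norm{(B(a_i)-B(a))s}_a\leq9\abs{s}/R$ for $i\in I(a)$.
\end{itemize}
On $\Omega$ define
\begin{equation*}
\tilde B=\frac{\sum_i\chi_iB(a_i)}{\sum_i\chi_i},\qquad\Phi(z)=z+\tilde B(z)s.
\end{equation*}
On $U(a,\delta)$ we have $\Phi(z)=z+B(a)s+g_a(z)$, where $g_a=(\tilde B-B(a))s$. With respect to $\norm{\cdot}_a$, the map $g_a$ is bounded by $9\abs{s}/R$ and has Lipschitz constant at most $C(d)\abs{s}/R$.

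Choose $c$ so that $10c<\delta/65$ and $C(d)c\leq1/2$, and let $\abs{s}\leq cR$. Then $\Phi$ is injective on each $U(a,\delta)$. The eigenvalues of $Dg_a$ have modulus at most $1/2$, so $2^{-d}\leq\det D\Phi\leq2^d$ almost everywhere in $\Omega$. The function
\begin{equation*}
P_\tau(s)=\int_K\det D\Phi\,d\lambda
\end{equation*}
is a polynomial in $s$ of degree at most $d$, with values between $2^{-d}\lambda(K)$ and $2^d\lambda(K)$.

\emph{Step 3. Passing to the limit.} We first check that $\Phi$ is injective on $K$. For $a\in K$, the point $y=(s,\Phi(a))$ satisfies $y-a=(s,B(a)s)+g_a(a)$, so $\norm{y-a}_a\leq10c<\delta/65$. If $\Phi(a)=\Phi(a')$, then (\ref{eq:engulf}) gives $a'\in U(a,\delta)$, and therefore $a'=a$. By the area formula, $P_\tau(s)=\lambda(\Phi(K))$. Since $\abs{g_a(a)}\leq\epsilon(\tau)$, the set $\Phi(K)$ lies within distance $\epsilon(\tau)$ of the compact set $K_s$. Hence
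\begin{equation*}
\limsup_{\tau\to0}P_\tau(s)\leq\lambda(K_s).
\end{equation*}
On the other hand, $z\mapsto a-g_a(z)$ is a contraction of the closure of $U(a,\delta/2)$ into itself. Its fixed point satisfies $\Phi(z)=a+B(a)s$. Thus $K_s\subset\Phi(\Omega)$, and
\begin{equation*}
\lambda(K_s)\leq P_\tau(s)+2^d\lambda(\Omega\setminus K).
\end{equation*}
The last term tends to zero, because $\Omega$ lies within distance $\epsilon(\tau)$ of $K$. So $P_\tau(s)\to\lambda(K_s)$ for $\abs{s}\leq cR$. A pointwise limit of polynomials of degree at most $d$ on a ball is again such a polynomial.
\end{proof}

\begin{corollary}\label{cor:chart}
Let $W=\{x_\omega(s)\mid\omega\in\Sigma,\ \abs{s}<cR\}$. There are a $\sigma$-finite Borel measure $\sigma$ on $\Sigma$ and a Borel function $J(\omega,s)$, polynomial in $s$ of degree at most $d$ and positive for $\abs{s}<cR$, such that for every Borel function $\varphi\geq0$
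\begin{equation*}
\int_W\varphi\,d\lambda=\int_\Sigma\int_{\abs{s}<cR}\varphi(x_\omega(s))J(\omega,s)\,ds\,d\sigma(\omega).
\end{equation*}
\end{corollary}
\begin{proof}
For $\abs{s}\leq cR$ and Borel $\mathcal{A}\subset\Sigma$ put $\sigma_s(\mathcal{A})=\lambda(\{a+Bs\mid(a,B)\in\mathcal{A}\})$, and let $\sigma=\sigma_0$. By injectivity these are Borel measures. They are finite on bounded sets, hence inner regular.

Choose finitely many points $s_i$ in the ball and polynomials $p_i$ of degree at most $d$ such that $P=\sum_iP(s_i)p_i$ for every polynomial $P$ of degree at most $d$. By Proposition \ref{pro:volume},
\begin{equation*}
\sigma_s=\sum_ip_i(s)\sigma_{s_i},\qquad2^{-d}\sigma\leq\sigma_s\leq2^d\sigma
\end{equation*}
on compact sets, and hence on bounded Borel sets. So $J(\omega,s)=\sum_ip_i(s)\frac{d\sigma_{s_i}}{d\sigma}(\omega)$ is a density of $\sigma_s$ with respect to $\sigma$. For $\sigma$-almost every $\omega$ it lies in $[2^{-d},2^d]$ for all rational $s$ in the ball, and so for all $s$ in the ball. For the remaining $\omega$ we set $J=1$. The formula now follows from Fubini's theorem.
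\end{proof}

\section{Boundaries of leaves}\label{sec:boundary}

For leaves of dimension $m$ the next statement is contained in \cite[Section 4]{Ciosmak}.

\begin{proposition}\label{pro:boundary}
The union of the relative boundaries of all leaves has Lebesgue measure zero.
\end{proposition}
\begin{proof}
Leaves of dimension zero have empty boundary, and there are only countably many leaves of dimension $n$. Every other leaf belongs to some cluster. By Lemma \ref{lem:leaves} it suffices to fix a cluster $\Sigma$ and to show that the set $A'$ of points $x$ with $\cS(x)\in\Sigma$ and $x\in\partial\cS(x)$ is negligible.

If $\cS(x)=\cS_\omega$, put $y(x)=x_\omega(0)\in\intr\cS(x)$. This is a Borel map. The set $A'$ is Borel, since $x\in\partial\cS(x)$ means that $\Delta\big(y(x),x+(x-y(x))/p\big)>0$ for all $p\in\mathbb{N}$. Suppose that $\lambda(A')>0$. By Lusin's theorem there is a compact set $A\subset A'$ of positive measure on which $y$ is continuous. We claim that the compact sets
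\begin{equation*}
A_t=\{(1-t)x+ty(x)\mid x\in A\},\qquad0<t<1,
\end{equation*}
satisfy $\lambda(A_t)\geq(1-t)^n\lambda(A)$.

Let $F_p$ be a finite $1/p$-dense subset of $y(A)$. For $x\in A$ let $y_p(x)$ be the first point of $F_p$, in a fixed order, that minimises $\Delta(x,\cdot)$. Then $\Delta(x,y_p(x))\to0$ uniformly on $A$. The only zero of $\Delta(x,\cdot)$ in $y(A)$ is $y(x)$. By compactness, $y_p\to y$ uniformly on $A$.

Let $x,x'\in A$ and suppose that $b=y_p(x)$ and $b'=y_p(x')$ differ. They lie in the relative interiors of distinct leaves, so $\Delta(b,b')>0$. Let $X,X',Y,Y'$ be the points of the graph of $u$ above $x,x',b,b'$. By the choice of $y_p$,
\begin{equation*}
2[X-X',Y-Y']=\Delta(x,b')+\Delta(x',b)-\Delta(x,b)-\Delta(x',b')\geq0.
\end{equation*}
Consequently
\begin{equation*}
\abs{(1-t)(x-x')+t(b-b')}^2\geq q\big((1-t)(X-X')+t(Y-Y')\big)\geq t^2\Delta(b,b')>0.
\end{equation*}
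So the map $x\mapsto(1-t)x+ty_p(x)$ is injective on $A$. It is a homothety of ratio $1-t$ on each of finitely many Borel pieces, so its image has measure $(1-t)^n\lambda(A)$. For large $p$ this image lies in any given neighbourhood of $A_t$. The claim follows.

A point of $A_t$ lies in the relative interior of a leaf $\cS_\omega$, on the boundary of the copy of $\cS_\omega$ scaled by $1-t$ about $x_\omega(0)$. It therefore determines $t$. We have found uncountably many disjoint sets of positive measure, which is impossible.
\end{proof}

\section{Disintegration with respect to partition}\label{sec:dis}

We now assemble the local formulae of Corollary \ref{cor:chart}.

\begin{theorem}\label{thm:dis}
Let $u\colon\R^n\to\R^m$ be $1$-Lipschitz. There are a Borel probability measure $\nu$ on $CL(\R^n)$, concentrated on the leaves of $u$, and Borel measures $\lambda_{\cS}$ on $\R^n$ such that:
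\begin{enumerate}[i)]
\item for every Borel set $A\subset\R^n$ the function $\cS\mapsto\lambda_{\cS}(A)$ is Borel, and
\begin{equation*}
\lambda(A)=\int\lambda_{\cS}(A)\,d\nu(\cS);
\end{equation*}
\item for $\nu$-almost every leaf $\cS$, with $k=\dim\cS$,
\begin{equation*}
\lambda_{\cS}=h_{\cS}\,\mathcal{H}_k|_{\intr\cS},
\end{equation*}
where $h_{\cS}$ is a polynomial of degree at most $n-k$ on the affine hull of $\cS$, positive on $\intr\cS$.
\end{enumerate}
\end{theorem}

Conditional measures are unique up to a positive factor depending on the leaf. None of our statements is affected by this factor.

\begin{proof}
Let $\gamma$ be the standard Gaussian measure, and let $\nu$ be its image under $x\mapsto\cS(x)$. By the disintegration theorem \cite[Section 10.4]{Bogachev}, $\gamma=\int\gamma_{\cS}\,d\nu(\cS)$, where $\gamma_{\cS}$ is a probability measure concentrated on $\{x\mid\cS(x)=\cS\}$. Dividing $\gamma_{\cS}$ by the Gaussian density, we obtain non-zero measures $\lambda_{\cS}$ that satisfy i). By Lemma \ref{lem:leaves} and Proposition \ref{pro:boundary}, $\nu$-almost every $\cS$ is a leaf and $\lambda_{\cS}$ is concentrated on $\intr\cS$.

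Assertion ii) is trivial for $k=0$. It is also clear for $k=n$, since such leaves are atoms of $\nu$. Let $1\leq k\leq n-1$ and fix a chart. By Corollary \ref{cor:chart}, for Borel $\mathcal{A}\subset\Sigma$ and Borel $\varphi\geq0$,
\begin{equation*}
\int_{\mathcal{A}}\int_W\varphi\,d\lambda_{\cS}\,d\nu(\cS)=\int_{\mathcal{A}}\int_{\abs{s}<cR}\varphi(x_\omega(s))J(\omega,s)\,ds\,d\sigma(\omega).
\end{equation*}
Taking $\varphi=1$, we see that $\sigma\ll\nu$. Next let $\varphi$ run through a countable determining family. We find that, for $\nu$-almost every $\omega\in\Sigma$, the restriction of $\lambda_{\cS_\omega}$ to $W\cap\cS_\omega$ is the image under $x_\omega$ of
\begin{equation}\label{eq:local}
\frac{d\sigma}{d\nu}(\omega)J(\omega,s)\,ds,\qquad\abs{s}<cR.
\end{equation}
So on the relatively open set $W\cap\cS_\omega$ the density is a polynomial of degree at most $n-k$, which is either identically zero or everywhere positive.

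As the chart varies, these sets cover the relative interior of any given leaf of dimension $k$. Polynomials from overlapping sets coincide. By connectedness, $\lambda_{\cS}$ has a single polynomial density on $\intr\cS$. It is not zero, since $\lambda_{\cS}\neq0$. Hence it is positive on each set of the cover.
\end{proof}

Note that, by (\ref{eq:local}), the polynomial $h_{\cS_\omega}\circ x_\omega$ depends measurably on $\omega\in\Sigma$.

\section{Curvature-dimension condition}\label{sec:curv}

We need the curvature conditions only in flat spaces, where they take the following form.

\begin{definition}\label{def:cd}
Let $\rho$ be a smooth function on an open convex subset of a $k$-dimensional Euclidean space. Let $\kappa\in\R$ and $N\in(-\infty,1)\cup[k,\infty]$. The measure $e^{-\rho}\mathcal{H}_k$ satisfies $CD(\kappa,N)$ if, at all points and for all vectors $v$,
\begin{equation*}
D^2\rho(v,v)-\frac{(D\rho(v))^2}{N-k}\geq\kappa\abs{v}^2.
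\end{equation*}
The fraction is omitted if $N=\infty$. It is also omitted if $N=k$, and then $\rho$ must be constant.
\end{definition}

For finite $N\geq k$, the property $MCP(\kappa,N)$ means that
\begin{equation}\label{eq:mcp}
(1-t)^ke^{-\rho((1-t)x_0+tx_1)}\geq\beta_{\kappa,N}(t,\abs{x_0-x_1})\,e^{-\rho(x_0)}
\end{equation}
for all $x_0,x_1$ and $t\in(0,1)$. Here $\beta_{\kappa,N}$ is the volume distortion of the model space, which does not depend on $k$; for instance $\beta_{0,N}=(1-t)^N$. This property follows from $CD(\kappa,N)$; see \cite{Ohta,Sturm}.

\begin{theorem}\label{thm:curv}
Let $u\colon\R^n\to\R^m$ be $1$-Lipschitz. Let $1\leq k\leq\min\{m,n-1\}$, $d=n-k$ and $r=m-k$. For $\nu$-almost every leaf $\cS$ of dimension $k$, the density $h=h_{\cS}$ has the following properties, where $x_0,x_1\in\intr\cS$ and $t\in(0,1)$ are arbitrary and $x_t=(1-t)x_0+tx_1$.
\begin{enumerate}[i)]
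\item $h(x_t)\geq(1-t)^dh(x_0)$.
\item $h(x_t)^{1/d}\geq Q(d,r)^{-1/d}\big((1-t)h(x_0)^{1/d}+th(x_1)^{1/d}\big)$, with $Q$ given by (\ref{eq:Q}).
\item There is a function $g$ on $\intr\cS$ such that $g^{1/d}$ is concave and $h\leq g\leq2^rh$.
\end{enumerate}
\end{theorem}

Let $\mu=e^{-\rho}\lambda|_\Omega$, where $\Omega\subset\R^n$ is open and convex and $\rho$ is smooth. The conditional measures of $\mu$ are $\mu_{\cS}=e^{-\rho}h_{\cS}\mathcal{H}_k|_{\Omega\cap\intr\cS}$.

\begin{corollary}\label{cor:cd}
For $\nu$-almost every leaf $\cS$ of dimension $k\geq1$ whose relative interior meets $\Omega$, the following hold.
\begin{enumerate}[i)]
\item If $\mu$ satisfies $MCP(\kappa,N)$, then so does $\mu_{\cS}$.
\item If $\mu$ is log-concave, then $\mu_{\cS}\leq\mu'\leq2^{m-k}\mu_{\cS}$ for some log-concave measure $\mu'$.
\item If $\mu$ satisfies $CD(\kappa,N)$, and $k=m$ or $k\geq n-1$, then $\mu_{\cS}$ satisfies $CD(\kappa,N)$.
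\end{enumerate}
\end{corollary}
\begin{proof}
If $k=n$, then $h_{\cS}$ is constant and there is nothing to prove. Let $k<n$. For i), multiply the inequality (\ref{eq:mcp}) for $\mu$, in which the exponent is $n$, by Theorem \ref{thm:curv} i). For ii), take $\mu'$ with density $e^{-\rho}g$.

In iii) we have $Q(d,r)=1$, so $h^{1/d}$ is concave. That is, $-D^2\log h(v,v)\geq(D\log h(v))^2/d$. We add this to the inequality for $\rho$. The cases $N=n$ and $N=\infty$ are then immediate. For the other $N$ we use, as in \cite{Klartag} and \cite[Lemma 6.4]{Ciosmak}, the elementary inequality
\begin{equation*}
\frac{X^2}{N-n}+\frac{Y^2}{n-k}\geq\frac{(X-Y)^2}{N-k},\qquad N\notin[k,n],
\end{equation*}
with $X=D\rho(v)$ and $Y=D\log h(v)$.
\end{proof}

We turn to the proof of Theorem \ref{thm:curv}. Fix $l\geq1$ and positive weights $\alpha_0,\dotsc,\alpha_l$ with sum one. For $v_0,\dotsc,v_l\geq0$ put
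\begin{equation*}
\cM(v_0,\dotsc,v_l)=\begin{cases}\max\Big\{\alpha_0^dv_0,\ Q(d,r)^{-1}\big(\alpha_0v_0^{1/d}+\alpha_1v_1^{1/d}\big)^d\Big\}&\text{if }l=1,\\[4pt]
2^{-r}\big(\sum_i\alpha_iv_i^{1/d}\big)^d&\text{if }l\geq2.\end{cases}
\end{equation*}
This function is continuous, non-decreasing and homogeneous of degree one. Our aim is the inequality
\begin{equation}\label{eq:aim}
h\Big(\sum_i\alpha_ix_i\Big)\geq\cM\big(h(x_0),\dotsc,h(x_l)\big)\quad\text{for all }x_0,\dotsc,x_l\in\intr\cS.
\end{equation}
We begin with two lemmas on matrices. The first one is the source of the constant $Q$.

\begin{lemma}\label{lem:angles}
Let $U_0,U_1$ be real $r\times d$ matrices of norm less than one, and let $M=I-U_0^*U_1$. Let $G$ be a real symmetric positive definite $d\times d$ matrix. Then the eigenvalues of $G^{-1}M$ have positive real parts. The sum $\Theta$ of the arguments of those in the upper half-plane is at most $r\pi/4$.
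\end{lemma}
\begin{proof}
We have $\mathrm{Re}\langle Ma,a\rangle>0$ for $a\in\mathbb{C}^d\setminus\{0\}$. If $Ma=\tau Ga$, then $\tau=\langle Ma,a\rangle/\langle Ga,a\rangle$, which proves the first assertion.

Let $H\subset\mathbb{C}^d$ be the sum of the generalised eigenspaces of $G^{-1}M$ for the eigenvalues in the upper half-plane. Let $\Pi$ be the orthogonal projection onto $H$, and put $M_H=\Pi M|_H$ and $G_H=\Pi G|_H$. The restriction of $G^{-1}M$ to $H$ equals $G_H^{-1}M_H$.

Deform $G_H$ linearly to the identity. During the deformation the spectrum of $G_H^{-1}M_H$ stays in the open right half-plane, and its determinant changes only by a positive factor. So the sum of the arguments is constant. Since $\Pi U_0^*U_1\Pi$ and $U_1\Pi U_0^*$ have the same non-zero eigenvalues, we get
\begin{equation*}
\Theta=\mathrm{Im}\tr\log M_H=\mathrm{Im}\tr\log(I_r-U_1\Pi U_0^*),
\end{equation*}
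with the principal logarithm.

Write $\Pi=\Pi_1+\ii\Pi_2$ with real $\Pi_1,\Pi_2$. Then $\bar\Pi=\Pi_1-\ii\Pi_2$ is also an orthogonal projection. We claim that $\norm{\Pi_1+\zeta\Pi_2}\leq1$ for complex $\abs{\zeta}\leq1$. By convexity we may assume that $\zeta=\ii e^{2\ii\psi}$ with $\psi$ real. Then
\begin{equation*}
\Pi_1+\zeta\Pi_2=e^{\ii\psi}\big(\cos\psi\,\Pi-\ii\sin\psi\,\bar\Pi\big).
\end{equation*}
The numbers $\langle\Pi a,\bar\Pi a\rangle$ and $\langle(I-\Pi)a,(I-\bar\Pi)a\rangle$ have the same imaginary part. Therefore
\begin{equation*}
\abs{\cos\psi\,\Pi a-\ii\sin\psi\,\bar\Pi a}^2+\abs{\cos\psi\,(I-\Pi)a+\ii\sin\psi\,(I-\bar\Pi)a}^2=\abs{a}^2,
\end{equation*}
and the claim follows.

Hence $f(\zeta)=\det\big(I_r-U_1(\Pi_1+\zeta\Pi_2)U_0^*\big)$ is a real polynomial of degree at most $r$ with no zeros in the closed unit disc. The trace of the logarithm of this matrix is a continuous logarithm of $f$ on the disc, real at zero. Write $f(\zeta)=f(0)\prod_{p=1}^r(1-b_p\zeta)$ with $\abs{b_p}<1$. Evaluating at $\zeta=\ii$ gives $\Theta=\sum_p\arg(1-\ii b_p)$.

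A real $b_p$ contributes less than $\pi/4$. A conjugate pair $b,\bar b$ contributes less than $\pi/2$, because $(1-\ii b)(1-\ii\bar b)$ has real part $1-\abs{b}^2>0$. This proves the bound.
\end{proof}

\begin{lemma}\label{lem:det}
For $i=0,\dotsc,l$ let $A_i$ be an invertible $d\times d$ matrix, and let $U_i$ be an $r\times d$ matrix of norm less than one. Put $L_i=(A_i,U_iA_i)\colon\R^d\to\R^d\times\R^r$ and $\bar L=\sum_i\alpha_iL_i$. Suppose that $\sum_i\alpha_iA_i=I$, and that each of the bilinear forms
\begin{equation}\label{eq:forms}
(a,a')\mapsto[L_ia,(\bar L-\alpha_iL_i)a']
\end{equation}
is symmetric and positive semidefinite. Then $\cM(\abs{\det A_0},\dotsc,\abs{\det A_l})\leq1$.
\end{lemma}
\begin{proof}
Let $l=1$, and put $M=I-U_0^*U_1$ and $G=MA_1A_0^{-1}$. Then $[L_0a,L_1a']=\langle A_0a,GA_0a'\rangle$. So $G$ is symmetric and positive semidefinite, and it is invertible. The eigenvalues $\tau_p$ of $A_1A_0^{-1}=M^{-1}G$ are the reciprocals of those in Lemma \ref{lem:angles}, and
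\begin{equation*}
1=\abs{\det A_0}\prod_{p=1}^d\abs{\alpha_0+\alpha_1\tau_p}.
\end{equation*}
As $\mathrm{Re}\,\tau_p>0$, we get $\alpha_0^d\abs{\det A_0}\leq1$. Next, let $\theta_p=\arg\tau_p$. Projecting onto the direction $e^{\ii\theta_p/2}$ gives $\abs{\alpha_0+\alpha_1\tau_p}\geq\cos(\theta_p/2)(\alpha_0+\alpha_1\abs{\tau_p})$. By concavity of the geometric mean,
\begin{equation*}
\big(\alpha_0\abs{\det A_0}^{1/d}+\alpha_1\abs{\det A_1}^{1/d}\big)^d\leq\prod_{\theta_p>0}\cos^{-2}(\theta_p/2).
\end{equation*}
There are at most $\lfloor d/2\rfloor$ positive angles. Each is less than $\pi/2$, and their sum is at most $r\pi/4$. So their sum is at most $j\pi/4$, with $j$ as in (\ref{eq:Q}). The function $-\log\cos(\theta/2)$ is convex and increasing on $[0,\pi/2]$, and vanishes at zero. Under these constraints the product is therefore largest when $\lfloor j/2\rfloor$ angles equal $\pi/2$ and, if $j$ is odd, one more equals $\pi/4$. Since $\cos^{-2}(\pi/4)=2$ and $\cos^{-2}(\pi/8)=4-2\sqrt2$, this largest value is $Q(d,r)$.

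Let now $l\geq2$ and write $\bar L=(I,U)$. The form $[\bar La,L_ia']$ has matrix $G_i=(I-U^*U_i)A_i$. It is the sum of (\ref{eq:forms}) and of $\alpha_i[L_ia,L_ia']$, so $G_i$ is symmetric and positive definite. Moreover $\sum_i\alpha_iG_i=I-U^*U$. Hence the eigenvalues $s_1,\dotsc,s_r$ of $(UU^*)^{1/2}$ are less than one. By Minkowski's determinant inequality,
\begin{equation*}
\Big(\sum_i\alpha_i(\det G_i)^{1/d}\Big)^d\leq\prod_{p=1}^r(1-s_p^2)\leq2^r\prod_{p=1}^r(1-s_p).
\end{equation*}
H\"older's inequality for Schatten norms gives $\abs{\tr(U_iU^*)^b}\leq\sum_ps_p^b$ for $b\in\mathbb{N}$. Expanding the logarithm in a power series, we obtain $\det(I_r-U_iU^*)\geq\prod_p(1-s_p)$. Thus $\det G_i\geq\abs{\det A_i}\prod_p(1-s_p)$, and the lemma follows.
\end{proof}

Along the leaves themselves there may be no derivatives to which Lemma \ref{lem:det} could be applied. We therefore approximate the leaves by solutions of a non-degenerate transport problem. These are Lipschitz, by an argument of Minty's type; compare \cite{MPW}.

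\begin{proposition}\label{pro:transport}
Let $\varpi$ be a Borel probability measure on a compact metric space $\cK$. Let $Z_i=(z_i,w_i)\colon\cK\to\R^d\times\R^r$, $i=0,\dotsc,l$, be continuous maps. Suppose that:
\begin{enumerate}[a)]
\item $q(Z_i(\omega)-Z_i(\omega'))>0$ for all $i$ and all $\omega\neq\omega'$;
\item for all $i<i'$ there are continuous functions $\beta,\beta'$ on $\cK$ such that $[Z_i(\omega),Z_{i'}(\omega')]\leq\beta(\omega)+\beta'(\omega')$, with equality if and only if $\omega=\omega'$;
\item $(z_i)_\#\varpi\leq\lambda/v_i$ for some numbers $v_i>0$.
\end{enumerate}
Then $\big(\sum_i\alpha_iz_i\big)_\#\varpi\leq\lambda/\cM(v_0,\dotsc,v_l)$.
\end{proposition}
\begin{proof}
Put $K_i=z_i(\cK)$ and $\mu_i=(z_i)_\#\varpi$. By a), $z_i$ is a homeomorphism onto $K_i$. By a) and Kirszbraun's theorem, $w_i=u_i\circ z_i$ for some $1$-Lipschitz map $u_i\colon\R^d\to\R^r$. Choose smooth $(1-\delta)$-Lipschitz maps $u_i^\delta$ that converge locally uniformly to $u_i$ as $\delta\to0$. Put
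\begin{equation*}
Y_i(z)=(z,u_i^\delta(z)),\qquad b_\delta(\zeta_0,\dotsc,\zeta_l)=\sum_{i<i'}\alpha_i\alpha_{i'}[Y_i(\zeta_i),Y_{i'}(\zeta_{i'})].
\end{equation*}
Let $\varpi_\delta$ maximise the integral of $b_\delta$ among the couplings of $\mu_0,\dotsc,\mu_l$. Let $\bar\mu_\delta$ be the law of $\bar\zeta=\sum_i\alpha_i\zeta_i$ under $\varpi_\delta$.

Any weak limit of $\varpi_\delta$ solves the same problem with $u_i$ in place of $u_i^\delta$. By b), the only solution of that problem is $(z_0,\dotsc,z_l)_\#\varpi$. So $\bar\mu_\delta$ converges weakly to $(\sum_i\alpha_iz_i)_\#\varpi$. Upper bounds on densities pass to weak limits. It thus suffices to prove that $\bar\mu_\delta\leq\lambda/\cM(v_0,\dotsc,v_l)$ for a fixed $\delta\in(0,1)$.

\emph{Step 1. Lipschitz parametrisation.} By Kantorovich duality for several marginals \cite{Kellerer,Pass}, there are continuous functions $\phi_i$ on $K_i$ such that $\sum_i\phi_i(\zeta_i)\geq b_\delta(\zeta)$, with equality on the support $\Gamma$ of $\varpi_\delta$. For $z\in\R^d$ let
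\begin{equation*}
\psi_i(z)=\max\Big\{b_\delta(\zeta)-\sum_{i'\neq i}\phi_{i'}(\zeta_{i'})\ \Big|\ \zeta_i=z,\ \zeta_{i'}\in K_{i'}\text{ for }i'\neq i\Big\}.
\end{equation*}
This function is locally semiconvex. For $\zeta\in\Gamma$ put $R_i(\zeta)=\sum_{i'\neq i}\alpha_{i'}Y_{i'}(\zeta_{i'})$. Then
\begin{equation}\label{eq:min}
z\mapsto\psi_i(z)-\alpha_i[Y_i(z),R_i(\zeta)]\quad\text{attains its minimum at }z=\zeta_i.
\end{equation}
Take $\zeta,\zeta'\in\Gamma$, and let $D_i=Y_i(\zeta_i)-Y_i(\zeta_i')$ and $\bar D=\sum_i\alpha_iD_i$. Applying (\ref{eq:min}) to $\zeta$ and to $\zeta'$ and adding, we get $[D_i,\bar D-\alpha_iD_i]\geq0$. Hence
\begin{equation*}
\abs{\bar\zeta-\bar\zeta'}^2\geq q(\bar D)=\sum_i\alpha_i[D_i,\bar D]\geq\sum_i\alpha_i^2q(D_i)\geq\delta\sum_i\alpha_i^2\abs{\zeta_i-\zeta_i'}^2.
\end{equation*}
So there are Lipschitz maps $T_i\colon\R^d\to\R^d$ such that $\zeta_i=T_i(\bar\zeta)$ on $\Gamma$. Let $\bar K=\{\bar\zeta\mid\zeta\in\Gamma\}$. For compact $A\subset\bar K$, assumption c) and the area formula give
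\begin{equation*}
\bar\mu_\delta(A)\leq\mu_i(T_i(A))\leq v_i^{-1}\int_A\abs{\det DT_i}\,d\lambda.
\end{equation*}
Therefore $\bar\mu_\delta$ has a density $f$, and $v_if\leq\abs{\det DT_i}$ almost everywhere.

\emph{Step 2. The Jacobians.} By Alexandrov's theorem \cite[Theorem 14.25]{Villani}, at almost every point $\psi_i$ has a second order expansion, and its gradient, where defined, has the corresponding first order expansion. Let $\bar K'$ be the set of $y\in\bar K$ such that this holds at $T_i(y)$ for every $i$. It has full $\bar\mu_\delta$-measure, since $(T_i)_\#\bar\mu_\delta=\mu_i\ll\lambda$.

Thus $\bar\mu_\delta$-almost every $y$ is a density point of $\bar K'$ at which each $T_i$ is differentiable and $0<v_if(y)\leq\abs{\det DT_i(y)}$. Fix such a point, and put
\begin{equation*}
A_i=DT_i(y),\qquad U_i=Du_i^\delta(T_i(y)),\qquad L_i=D(Y_i\circ T_i)(y)=(A_i,U_iA_i).
\end{equation*}
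The $A_i$ are invertible. As $\sum_i\alpha_iT_i$ is the identity on $\bar K$, we have $\sum_i\alpha_iA_i=I$. By (\ref{eq:min}), on $\bar K'$ and for all $e\in\R^d$,
\begin{equation*}
D\psi_i(T_i)e=\alpha_i\Big[DY_i(T_i)e,\sum_{i'\neq i}\alpha_{i'}Y_{i'}(T_{i'})\Big].
\end{equation*}
We differentiate this identity at $y$ in a direction $a'$, and then put $e=A_ia$. The result is
\begin{equation*}
H_i(A_ia,A_ia')=\alpha_i[L_ia,(\bar L-\alpha_iL_i)a'],
\end{equation*}
where $H_i$ is the Hessian of the function (\ref{eq:min}) at its minimum point $T_i(y)$. It is symmetric and positive semidefinite. So Lemma \ref{lem:det} applies, and
\begin{equation*}
f(y)\,\cM(v_0,\dotsc,v_l)\leq\cM(\abs{\det A_0},\dotsc,\abs{\det A_l})\leq1.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
It is enough to prove (\ref{eq:aim}) for almost every leaf, for all $l$ and all weights. Indeed, i) and ii) are the case $l=1$. For iii) we let $g^{1/d}$ be the concave envelope of $h^{1/d}$ on $\intr\cS$, and note that $Q(d,r)\leq2^r$.

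Fix a cluster $\Sigma$. By Lusin's theorem, up to a $\nu$-null set it is a countable union of compact sets on which Theorem \ref{thm:dis} ii) holds and on which the maps $\omega\mapsto\cS_\omega$ and $\omega\mapsto h_{\cS_\omega}\circ x_\omega$ are continuous. Almost every $\omega_*\in\Sigma$ lies in the support of the restriction of $\nu$ to one of these sets, say $\cK'$. We prove (\ref{eq:aim}) for $\cS=\cS_{\omega_*}$ and $h=h_{\cS}$.

\emph{Step 1. Adapted coordinates.} After isometries of $\R^n$ and $\R^m$ we may write $x=(x',z)\in\R^k\times\R^d$ and $u=(u',w)\in\R^k\times\R^r$, in such a way that $\cS\subset\R^k\times\{0\}$ and $u(x',0)=(x',0)$ on $\cS$. We regard $\cS$ as a subset of $\R^k$. Put
\begin{equation*}
\xi=\tfrac12(x'+u'),\qquad\eta=\tfrac12(x'-u'),\qquad Z=(z,w)\in\R^d\times\R^r.
\end{equation*}
These are Lipschitz functions of $x$, affine on every leaf, and
\begin{equation}\label{eq:null}
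\Delta(x,y)=4\langle\xi(x)-\xi(y),\eta(x)-\eta(y)\rangle+q(Z(x)-Z(y)).
\end{equation}
Fix a $k$-dimensional polytope $D\subset\intr\cS$ and $\epsilon\in(0,1)$. Let $\cK$ be a small closed neighbourhood of $\omega_*$ in $\cK'$, so that $\nu(\cK)>0$.

The affine map $\xi\circ x_\omega$ on the disc depends continuously on $\omega$, and is injective for $\omega=\omega_*$. So $\xi$ is injective on $\cS_\omega$ for $\omega\in\cK$, if $\cK$ is small enough. We may also assume that $D\subset\xi(\intr\cS_\omega)$. This is because $\xi(\cS_\omega)$ is convex, and the vertices of a slightly larger polytope in $\cS$ are limits of points of $\cS_\omega$ as $\omega\to\omega_*$. Let $y_\omega\colon D\to\intr\cS_\omega$ be the inverse of $\xi$. It is affine, it depends continuously on $\omega$, and $y_{\omega_*}(p)=(p,0)$. Write $Z\circ y_\omega=Z_\omega=(z_\omega,w_\omega)$.

Take any $p_0,\dotsc,p_l\in D$. The number $\Delta(y_\omega(p_i),y_{\omega'}(p_{i'}))$ is non-negative, and vanishes exactly when $\omega=\omega'$. By (\ref{eq:null}), it equals $q(Z_\omega(p_i)-Z_{\omega'}(p_i))$ if $i=i'$. In general it is the sum of a continuous function of $\omega$, a continuous function of $\omega'$, and $-2[Z_\omega(p_i),Z_{\omega'}(p_{i'})]$. Hence the maps $\omega\mapsto Z_\omega(p_i)$ satisfy assumptions a) and b) of Proposition \ref{pro:transport}.

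\emph{Step 2. Volumes of slices.} By a), the Lipschitz map $\Psi=(\xi,z)\colon\R^n\to\R^n$ is injective on the compact set $W'=\{y_\omega(p)\mid\omega\in\cK,\ p\in D\}$. At a point of $W'\cap\cS_\omega$ where $u$ is differentiable, we have $D\xi\circ Dy_\omega=I_k$ and $\norm{D\xi}\leq1$. So $\det D\Psi=\det(\partial\xi/\partial x')$ tends to one, uniformly on $W'$, as $\cK$ shrinks to $\omega_*$. Likewise the Jacobian of $y_\omega$ tends to one, and $h_{\cS_\omega}\circ y_\omega/h$ tends to one uniformly on $D$.

By the area formula and Theorem \ref{thm:dis}, for $\cK$ small enough and every Borel function $\varphi\geq0$, the integral $\int_{\Psi(W')}\varphi\,d\lambda$ lies between $1-\epsilon$ and $1+\epsilon$ times
\begin{equation*}
\int_Dh(p)\int_{\cK}\varphi(p,z_\omega(p))\,d\nu(\omega)\,dp.
\end{equation*}
Let $\varpi=\nu|_{\cK}/\nu(\cK)$. Let $\mu_p$ be the law of $z_\omega(p)$ under $\varpi$, and let $K_p=\{z_\omega(p)\mid\omega\in\cK\}$. By Fubini's theorem, for almost every $p\in D$,
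\begin{equation}\label{eq:slices}
(1-\epsilon)\nu(\cK)h(p)\,\mu_p\leq\lambda|_{K_p}\leq(1+\epsilon)\nu(\cK)h(p)\,\mu_p.
\end{equation}

\emph{Step 3. Conclusion.} For almost every $(p_0,\dotsc,p_l)\in D^{l+1}$, (\ref{eq:slices}) holds at each $p_i$ and at $\bar p=\sum_i\alpha_ip_i$. Then assumption c) holds with $v_i=(1-\epsilon)\nu(\cK)h(p_i)$. Since $z_\omega$ is affine, Proposition \ref{pro:transport} yields $\mu_{\bar p}\leq\lambda/\cM(v_0,\dotsc,v_l)$. We evaluate this on $K_{\bar p}$ and use (\ref{eq:slices}) once more, which gives
\begin{equation*}
(1-\epsilon)\cM\big(h(p_0),\dotsc,h(p_l)\big)\leq\frac{\lambda(K_{\bar p})}{\nu(\cK)}\leq(1+\epsilon)h(\bar p).
\end{equation*}
By continuity, the inequality between the outer terms holds on all of $D^{l+1}$. As $\epsilon$ and $D$ were arbitrary, (\ref{eq:aim}) follows.
\end{proof}

\section{Counterexamples and optimality}\label{sec:examples}

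The map $u(x,x')=(\abs{x},x',0)$ on $\R^{d+1}\times\R^{k-1}$ has $k$-dimensional leaves with densities proportional to $\abs{x}^d$. So the degree in Theorem \ref{thm:dis} and the exponent in Theorem \ref{thm:curv} i) cannot be lowered. We now show that the constant $Q$ and the range of $k$ in Corollary \ref{cor:cd} iii) are optimal too.

\begin{theorem}\label{thm:sharp}
Let $1\leq k\leq\min\{m,n-1\}$, $d=n-k$ and $r=m-k$.
\begin{enumerate}[i)]
\item Theorem \ref{thm:curv} ii) is false if $Q(d,r)$ is replaced by any smaller constant.
\item Suppose that $k\leq m-1$ and $k\leq n-2$. Let $\mu$ be any measure with a smooth positive density on a non-empty open convex set $\Omega\subset\R^n$. Let $\kappa\in\R$ and $N\in(-\infty,1)\cup[k,\infty]$. Then there is a $1$-Lipschitz map $u\colon\R^n\to\R^m$ such that $\mu_{\cS}$ fails $CD(\kappa,N)$ on a set of $k$-dimensional leaves of positive measure.
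\end{enumerate}
\end{theorem}

The proof rests on the fact that all the matrices of Lemma \ref{lem:angles} come from Lipschitz maps.

\begin{lemma}\label{lem:model}
Let $U_0,U_1,M,G$ be as in Lemma \ref{lem:angles}, and let $\Lambda=M^{-1}G$. There are a $1$-Lipschitz map $u\colon\R^{k+d}\to\R^{k+r}$, a ball $O\subset\R^d$ centred at zero, and distinct $k$-dimensional leaves $\cS_a$, $a\in O$, with the following properties.
\begin{enumerate}[i)]
\item For every $\epsilon>0$, the leaves $\cS_a$ with $\abs{a}<\epsilon$ form a set of positive $\nu$-measure.
\item There are affine maps $F(\cdot,a)\colon[0,1]\to\intr\cS_a$ which converge to $s\mapsto(s,0,\dotsc,0)$ as $a\to0$.
\item For almost every $a$, the function $h_{\cS_a}(F(s,a))$ is a positive multiple of a polynomial $P_a(s)$. As $a\to0$, the coefficients of $P_a$ converge to those of $P(s)=\det((1-s)I+s\Lambda)$.
\end{enumerate}
\end{lemma}
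\begin{proof}
The product of $u$ with the identity of $\R^{k-1}$ has leaves $\cS\times\R^{k-1}$, with the same densities. So we may assume that $k=1$. Put
\begin{equation*}
L_0=(I,U_0),\qquad L_1=(\Lambda,U_1\Lambda),\qquad L_s=(1-s)L_0+sL_1=(A_s,C_s).
\end{equation*}
The forms $[L_0a,L_0a']$, $[L_1a,L_1a']$ and $[L_0a,L_1a']=\langle a,Ga'\rangle$ are symmetric and positive definite. So the forms $[L_sa,L_ta']$ are symmetric, and they are positive definite for $s,t$ in a bounded open interval $I\supset[0,1]$. By Lemma \ref{lem:angles}, $P(s)=\det A_s$ is positive on $[0,1]$, and we may assume that it is positive on the closure of $I$. Define
\begin{equation*}
\eta(s,a)=-\tfrac14[L_sa,(L_1-L_0)a],\qquad F(s,a)=(s+\eta,A_sa),\qquad E(s,a)=(s-\eta,C_sa).
\end{equation*}
Both $F$ and $E$ are affine in $s$. Using $(s-t)(L_1-L_0)=L_s-L_t$ and the symmetry of the forms, we compute
\begin{align*}
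\abs{F(s,a)-F(t,a')}^2&-\abs{E(s,a)-E(t,a')}^2\\
&=4(s-t)\big(\eta(s,a)-\eta(t,a')\big)+q(L_sa-L_ta')\\
&=[L_sa,L_ta]+[L_sa',L_ta']-2[L_sa,L_ta']\\
&=[L_s(a-a'),L_t(a-a')].
\end{align*}
For $s,t\in I$ this is non-negative, and it vanishes exactly when $a=a'$.

Let $P_a(s)=\det DF(s,a)$. This is a polynomial in $(s,a)$, and $P_0=P$. Choose $O$ so small that it is positive on $I\times O$. If $F(s,a)=F(t,a')$, then the identity above gives $a=a'$. Then also $s=t$, since $F(\cdot,a)$ is affine and non-constant. So $F$ is a diffeomorphism of $I\times O$ onto an open set. The map $E\circ F^{-1}$ is $1$-Lipschitz there, and we extend it to $u$ by Kirszbraun's theorem.

Each segment $F(I,a)$ lies in a leaf $\cS_a$. This leaf meets the open set $F(I\times O)$ in that segment only. Being convex, it is one-dimensional. Assertions i) and ii) are now clear. Assertion iii) follows from the change of variables formula for $F$ and the uniqueness of conditional measures.
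\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We build $U_0,U_1,G$ from blocks acting on $\R^2$. Consider a $2\times2$ matrix $M$ with positive definite symmetric part $M_{\mathrm{sym}}$. Then $M_{\mathrm{sym}}^{-1}M$ has eigenvalues $1\pm\ii\tan\theta$ for some $\theta\in[0,\pi/2)$. If we take $G=M_{\mathrm{sym}}/\cos\theta$, then $M^{-1}G$ has eigenvalues $e^{\pm\ii\theta}$.

We use two kinds of blocks, with a small parameter $\phi>0$. In the first kind, $U_0$ is the identity of $\R^2$ and $U_1$ is the rotation by $\phi$. Then $\tan\theta=\cot(\phi/2)$, so $\theta\to\pi/2$ as $\phi\to0$. In the second kind, $U_0=(\cos\phi,-\sin\phi)$ and $U_1=(\cos\phi,\sin\phi)$ have a single row. Then
\begin{equation*}
M=\begin{pmatrix}\sin^2\phi&-\sin\phi\cos\phi\\\sin\phi\cos\phi&1+\sin^2\phi\end{pmatrix},\qquad\tan\theta=\frac{\cos\phi}{\sqrt{1+\sin^2\phi}},
\end{equation*}
so $\theta\to\pi/4$. In both cases we multiply $U_0$ and $U_1$ by a number slightly less than one. This makes their norms less than one and changes $\theta$ as little as we wish.

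Let $j$ be as in (\ref{eq:Q}). Take $\lfloor j/2\rfloor$ blocks of the first kind and, if $j$ is odd, one block of the second kind. They use $2\lceil j/2\rceil\leq d$ columns and $j\leq r$ rows. We complete $U_0,U_1$ by zeros and $G$ by the identity. If $\theta_p$ are the angles of the blocks, then
\begin{equation*}
P(s)=\prod_p\big(1-2s(1-s)(1-\cos\theta_p)\big).
\end{equation*}
Thus $P(0)=P(1)=1$, while $P(1/2)=\prod_p\cos^2(\theta_p/2)$ can be made arbitrarily close to $1/Q(d,r)$. Assertion i) follows from Lemma \ref{lem:model}.

Under the assumptions of ii) we have $j\geq1$. Hence $(\log P)'(1/2)=0$ and $(\log P)''(1/2)=2b$ for some $b>0$. Let $u$ be the map of Lemma \ref{lem:model}, fix $x_*\in\Omega$, and consider the $1$-Lipschitz maps $x\mapsto\epsilon u((x-x_*)/\epsilon)$. Parametrise the segment $x_*+\epsilon F(\cdot,a)$ by arc length, and consider the logarithm of the conditional density of $\mu$ along it.

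For small $\epsilon$, and for almost every $a$ that is small enough in terms of $\epsilon$, at the midpoint this function has first derivative bounded by $C$ and second derivative at least $b\epsilon^{-2}-C$. Here $C$ depends only on the density of $\mu$ near $x_*$. For $\epsilon$ sufficiently small this contradicts Definition \ref{def:cd}. By Lemma \ref{lem:model} i), the leaves in question have positive measure.
\end{proof}

\end{document}
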